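\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{An optimal bound for the jump of a Hodge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

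\begin{abstract}
We bound the drop of a Hodge number under small deformations of a compact complex manifold by explicit integers, read off from the Fr\"olicher spectral sequence of the central fiber. Each integer depends on the data of two adjacent total degrees, and we show that it is attained for all such data, up to a shift of bidegree. This gives a necessary and sufficient condition on these data for deformation invariance. The condition is strictly weaker than the hypotheses of Rao--Zhao, Rao--Zhang and Wan--Xia.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We determine how far a Hodge number of a compact complex manifold can drop under small deformations, given the Fr\"olicher spectral sequence of the central fiber in two adjacent total degrees. The answer has two parts: an explicit upper bound, and a construction of families which attain it.

Throughout, $\{X_t\}$ is a differentiable family of compact complex manifolds with central fiber $X_0$, and $t$ is small. We write $h^{p,q}$ for the dimension of $H^{p,q}_{\db}$ and $(E_r,d_r)$ for the Fr\"olicher spectral sequence. Our starting point is the main theorem of S. Rao and Q. Zhao.

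\begin{theorem}[{\cite[Theorem 1.3]{RZ}}]\label{RZthm}
Suppose that the natural maps $H^{p+1,q}_{BC}\to H^{p+1,q}_{\p}$ and $H^{p,q+1}_{\db}\to H^{p,q+1}_A$ are injective on $X_0$. If $h^{p,q-1}(X_t)$ is constant, then so is $h^{p,q}(X_t)$.
\end{theorem}

They ask in \cite[Question 1.6]{RZ} for necessary and sufficient conditions on a class of manifolds for the invariance of a prescribed Hodge number. Rao--Zhang \cite{RZh} obtained the same conclusion from another pair of weak $\p\db$-lemmas. The strongest criterion of this kind that we know is due to X. Wan and W. Xia \cite{WX1}, \cite[Section 3]{WX2}: every class in $H^{p,q}_{\db}(X_0)$ extends to all orders if
\begin{equation}\label{WX}
d_r^{p,q}=0\quad(r\geq1)\qquad\text{and}\qquad d_r^{p-i,q+i}=0\quad(r\geq i\geq1).
\end{equation}
For a given family, jumps are also described by obstruction classes which depend on that family \cite{Ye,Xia}. Here we are concerned with conditions on $X_0$ alone.

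\begin{definition}\label{datum}
A \emph{datum} is a finitely supported collection of non-negative integers $v_i,w_j$ ($i,j\in\mathbb Z$) and $r_{ij}$ ($i<j$) with $\sum_jr_{ij}\leq v_i$ and $\sum_ir_{ij}\leq w_j$. The datum of a compact complex manifold $X$ in degree $k$ is
\[
v_i=h^{i,k-i}(X),\qquad w_j=h^{j,k+1-j}(X),\qquad r_{ij}=\rk\big(d_{j-i}:E_{j-i}^{i,k-i}\to E_{j-i}^{j,k+1-j}\big).
\]
Put $r[l,m]=\sum_{l\leq i<j\leq m}r_{ij}$. A non-empty interval of integers $[l,m]$ is \emph{$v$-thin} if
\[
v_l+\dots+v_m-r[l,m]\leq m-l,
\]
and \emph{$w$-thin} if the same holds with $w$ in place of $v$.

Given $p$, let $a\leq p$ be minimal such that $[a,p-1]$ contains no $v$-thin interval. Let $b\geq p$ be maximal such that $[p+1,b]$ contains no $w$-thin interval. Set
\[
c_p=\sum_{a\leq i\leq p\leq j\leq b}r_{ij},\qquad \nu_p=\min\{v_p,\,w_p,\,c_p\}.
\]
We write $\nu^{p,q}(X)$ for the number $\nu_p$ of the datum of $X$ in degree $p+q$.
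\end{definition}

Condition \eqref{WX} says that $r_{ij}=0$ whenever $i\leq p\leq j$. The sum $c_p$ counts only those differentials which are not separated from $p$ by a thin interval.

\begin{theorem}[see Theorem \ref{bound}]\label{A}
For all $p,q$ and all small $t$,
\[
0\leq h^{p,q}(X_0)-h^{p,q}(X_t)\leq \nu^{p,q}(X_0)+\nu^{p,q-1}(X_0).
\]
If $h^{p,q-1}(X_t)=h^{p,q-1}(X_0)$, then
\begin{equation}\label{main}
h^{p,q}(X_0)-h^{p,q}(X_t)\leq\nu^{p,q}(X_0).
\end{equation}
\end{theorem}

To state the converse, fix a datum and an integer $p$, and translate the indices so that $p$ becomes $p'$. We say that the datum \emph{occurs on $X$ at $(p',q')$} if there is an interval $I$, containing $p'$ and the support of the datum in its interior, such that the datum of $X$ in degree $p'+q'$ agrees with the given one on $I$ and has $r_{ij}=0$ whenever exactly one of $i,j$ lies in $I$. The end points of $I$ are then thin, so $\nu^{p',q'}(X)=\nu_p$.

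\begin{theorem}\label{B}
For every datum and every $p$, there is a holomorphic family $\{X_t\}$ over a disk such that the datum occurs on $X_0$ at some $(p',q')$, $h^{p',q'-1}(X_t)=0$ for all $t$, and
\[
h^{p',q'}(X_0)-h^{p',q'}(X_t)=\nu_p\qquad\text{for all }t\neq0.
\]
\end{theorem}

The two theorems answer the question of Rao--Zhao for the classes of manifolds defined by a datum.

\begin{corollary}\label{C}
For a datum and an integer $p$, the following are equivalent:
\begin{enumerate}
\item $\nu_p=0$;
\item in every family such that the datum occurs on $X_0$ at some $(p',q')$ and $h^{p',q'-1}(X_t)$ is constant, $h^{p',q'}(X_t)$ is constant.
\end{enumerate}
\end{corollary}

The optimality proved here is that of \eqref{main} as a function of the datum. The examples have large dimension. We do not exclude smaller bounds in a fixed dimension, or bounds that use further invariants of $X_0$.

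Let us describe the method. In Section \ref{model}, the extension formula reduces the problem to a linear map $D:V\to W$ between finite-dimensional spaces, with filtrations moving under Griffiths transversality. In Section \ref{invariance}, we show that a thin interval forces a differential equation on these filtrations. Formal solutions of the adjoint equation then produce a matrix of constant rank, which gives the bound. In Section \ref{sharp}, we find extremal filtrations by Hall's marriage theorem, and realize them on finite quotients of products of nilmanifolds with projective manifolds.

\section{The extension formula and a finite-dimensional model}\label{model}

\subsection{Horizontal families}
All filtrations are finite and decreasing. The \emph{level} of a non-zero vector is the largest $s$ such that it lies in $F^s$.

\begin{definition}
A \emph{horizontal family} is a linear map $D:V\to W$ of finite-dimensional complex vector spaces, together with filtrations $F_t$ on $V$ and $W$ depending holomorphically on $t$ in a disk, such that:
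\begin{enumerate}
\item $D(F^s_tV)\subset F_t^sW$ for all $s,t$, and $\gr D=0$ for $t=0$;
\item the $t$-derivative of a section of $F^s$ is a section of $F^{s-1}$.
\end{enumerate}
\end{definition}

By Gaussian elimination, $V$ and $W$ have bases adapted to $F_0$ such that $D$ kills some basis vectors and maps the others to distinct basis vectors. Let $v_i,w_j$ count the basis vectors of each level, and let $r_{ij}$ count the pairs $y\mapsto Dy$ of levels $i,j$. This is the \emph{datum of the family}. Note that
\begin{equation}\label{rank}
r[l,m]=\rk\big(D:F_0^lV\to W/F_0^{m+1}W\big).
\end{equation}
Any finite-dimensional filtered complex splits in the same way, and a pair of levels $i<j$ contributes $1$ to the rank of $d_{j-i}$; compare \cite{St}.

The transpose $W^*\to V^*$, with $F^sV^*=(F^{1-s}V)^\perp$ and $F^sW^*=(F^{1-s}W)^\perp$, is again a horizontal family. Transposition exchanges $v$ and $w$ and changes the signs of the indices.

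\subsection{Kuranishi family and the model}
By Kuranishi's completeness theorem, it suffices to consider the Kuranishi family of $X_0$; see \cite[Subsection 2.3]{RZ}. Let $T$ be its reduced base and $\varphi(t)$ its holomorphic family of integrable Beltrami differentials. Fix a Hermitian metric, and filter the space $\mc H$ of $\db$-harmonic forms on $X_0$ by holomorphic degree. The following reduction is of a standard kind; the use of the filtered de Rham complex goes back to \cite{FM}.

\begin{proposition}\label{finite}
There are filtered differentials $D(t)$ on $\mc H$, holomorphic in small $t\in T$ and with $\gr D(0)=0$, such that the spectral sequence of $(\mc H,D(t))$ is the Fr\"olicher spectral sequence of $X_t$ from $E_1$ on. Along any holomorphic arc through $0$ in $T$, the map $D(t):\mc H^k\to\mc H^{k+1}$ is isomorphic to a horizontal family whose datum is that of $X_0$ in degree $k$.
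\end{proposition}

\begin{proof}
Let $A$ be the algebra of forms on $X_0$. The algebra automorphism $e^{i_\varphi}$ maps the $(1,0)$-forms of $X_0$ onto those of $X_t$, and hence matches the two Hodge filtrations. By the extension formula \cite[Theorem 3.4]{LRY},
\[
d_\varphi:=e^{-i_\varphi}\circ d\circ e^{i_\varphi}=\p+\db+[\p,i_\varphi].
\]
So $(A,d_\varphi)$ is the filtered de Rham complex of $X_t$. Complete $A^k$ in the Sobolev norm of order $s-k$, with $s$ large. By ellipticity this does not change $E_1$, and $d_\varphi$ becomes a holomorphic family of bounded operators.

Write $A=\mc H\oplus B\oplus C$ with $B=\im\db$ and $C=\im\db^*$. The component $C\to B$ of $d_\varphi$ is filtered, and its graded map is a small perturbation of the isomorphism $\db$. It therefore has a filtered inverse. It follows that
\[
H_t=\{x\in\mc H\oplus C\mid d_\varphi x\in\mc H\oplus C\}
\]
is the graph of a filtered map $\mc H\to C$, and that $A=H_t\oplus(C\oplus d_\varphi C)$ as filtered complexes. The second summand has $E_1=0$. Identifying $H_t$ with $\mc H$ defines $D(t)$, together with filtered chain maps $\iota:\mc H\to A$ and $\pi:A\to\mc H$, holomorphic in $t$, with $\pi\iota=1$. Harmonic forms are $\db$-closed, so $\gr D(0)=0$.

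Along an arc, the connection $\nabla=e^{-i_\varphi}\circ\frac{d}{dt}\circ e^{i_\varphi}=\frac d{dt}+i_{d\varphi/dt}$ commutes with $d_\varphi$ and maps $F^s$ to $F^{s-1}$. Then $\pi\nabla\iota$ is a connection on $\mc H$ with the same two properties. In a flat frame, $D$ is constant and we obtain a horizontal family.
\end{proof}

Set $\rho^{p,q}(t)=\rk\big(\gr D(t):\mc H^{p,q}\to\mc H^{p,q+1}\big)$. Then
\begin{equation}\label{drop}
h^{p,q}(X_0)-h^{p,q}(X_t)=\rho^{p,q}(t)+\rho^{p,q-1}(t).
\end{equation}

\section{Deformation invariance of Hodge numbers}\label{invariance}

\subsection{Main result and examples}
We first state the result and compare it with earlier ones. The proof is postponed to Subsection \ref{proofs}.

\begin{theorem}\label{bound}
For all small $t$, we have $\rho^{p,q}(t)\leq\nu^{p,q}(X_0)$.
\end{theorem}

Theorem \ref{A} follows from this and \eqref{drop}. For its second assertion, note that the invariance of $h^{p,q-1}$ forces $\rho^{p,q-1}(t)=0$.

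\begin{proposition}
The hypotheses on $X_0$ in \cite[Theorems 1.3 and 1.4]{RZ} and \cite[Theorem A]{RZh} each imply \eqref{WX}, and \eqref{WX} implies $\nu^{p,q}(X_0)=0$.
\end{proposition}

\begin{proof}
The second assertion is clear. For the first, put $k=p+q$. A differential from column $i$ to column $j$ is given by $[x_i]\mapsto[\p x_{j-1}]$, where $x_s\in A^{s,k-s}$, $\db x_i=0$ and $\p x_s+\db x_{s+1}=0$. All the forms $\p x_s$ are $\db$-closed. The differential vanishes on $[x_i]$ if $\p x_{j-1}$ is $\db$-exact. It also vanishes if some $\p x_s$ equals $\p\db y$, since then $x_i+\dots+x_s-\db y$ is $d$-closed.

Hence, in the notation of \cite[Notation 3.5]{RZ}, the condition $\mathbb S^{j,k+1-j}$ kills the differentials ending in column $j$, the condition $\mathbb B^{s+1,k-s}$ kills those with $i\leq s<j$, and $\mc B^{p+1,q}$ kills those starting in column $p$. The hypotheses in question are: $\mathbb B^{p+1,q}$ and $\mathbb S^{p,q+1}$; for $q=0$, $\mathbb S^{p+1,0}$ and $\mathbb S^{p,1}$; for $p=0$, $\mc B^{1,q}$; and $\mathbb B^{p,q+1}$ and $\mc B^{p+1,q}$. Each kills all differentials with $i\leq p\leq j$.
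\end{proof}

\begin{example}[The Iwasawa manifold]
The only non-zero differentials starting in total degrees $1$ and $2$ are $d_1^{1,0}$, of rank $1$, and $d_1^{1,1}$, of rank $2$. One finds $\nu^{1,0}=1$ and $\nu^{2,0}=2$. In Nakamura's deformations \cite{Na}, $h^{1,0}$ drops from $3$ to $2$ and $h^{2,0}$ drops from $3$ to $1$. Both bounds are attained.
\end{example}

\begin{example}[Invariance without \eqref{WX}]
Consider the datum whose non-zero entries are
\[
v_{p-3}=v_{p-2}=v_{p-1}=v_p=1,\qquad w_{p-1}=w_p=1,\qquad r_{p-3,p}=r_{p-2,p-1}=1.
\]
It occurs on a compact complex manifold by Theorem \ref{B}, and it violates \eqref{WX}. The interval $[p-2,p-1]$ is $v$-thin, so $\nu_p=0$ and invariance holds as in Corollary \ref{C}. If we change $r_{p-2,p-1}$ to $0$, then $\nu_p=1$ and jumps occur. Thus a non-zero differential which does not meet column $p$ can prevent a jump in that column.
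\end{example}

\subsection{Proof of the bound}\label{proofs}
Fix a horizontal family. We regard $F^sV$ and $F^sW$ as modules of sections over $\mc O=\C[[t]]$.

Let $R=\C[\ell][[t]]$, where the symbol $\ell$ plays the role of $\log t$. A prime denotes the derivation of $R[t^{-1}]$ with $t'=1$ and $\ell'=1/t$; its constants are $\C$. The operator $\theta=t\frac d{dt}$ acts on $t^n\C[\ell]$ as $n+\frac{d}{d\ell}$. So every non-zero polynomial in $\theta$ is surjective on $t^n\C[\ell]$. In particular, for $n\geq 0$ every element of $t^nR$ has a primitive in $t^{n+1}R$.

The crucial lemma is the following.

\begin{lemma}\label{key}
Let $[l,m]$ be $v$-thin, and consider the submodules
\[
\mc A=(F^lV)^\perp,\qquad \mc Q=(F^{m+1}V)^\perp,\qquad \mc N=(F^{m+1}W)^\perp\circ D
\]
of $V^*\otimes\mc O$. For every $\mu\in\mc A$ there is $\tilde\mu\in\mu+tR\mc Q$ with $\tilde\mu'\in R\mc N$.
\end{lemma}

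\begin{proof}
Both $\mc A$ and $\mc N$ lie in $\mc Q$. By \eqref{rank}, the reduction of $\mc Q/(\mc A+\mc N)$ modulo $t$ has dimension $v_l+\dots+v_m-r[l,m]\leq m-l$. As $\mc O$ is a discrete valuation ring, every submodule of $\mc Q/(\mc A+\mc N)$ is generated by $m-l$ elements.

Let $\mu\in\mc A$. By horizontality, the $m-l+1$ derivatives $\mu',\dots,\mu^{(m-l+1)}$ lie in $\mc Q$. Hence there is an operator
\[
L=\sum_{s=0}^{m-l}f_s\frac{d^s}{dt^s},\qquad f_s\in\mc O,
\]
with at least one $f_s$ a unit, such that $L\mu'\in\mc A+\mc N$. Put $\sigma=\max_s(s-\ord f_s)$. Then $\sigma\geq0$.

The adjoint $L^*g=\sum_s(-1)^s(f_sg)^{(s)}$ maps $t^{n+\sigma}R$ to $t^nR$. On leading terms it is $t^{-\sigma}I(\theta)$ for a polynomial $I$. The degree of $I$ is the largest $s$ attaining $\sigma$, so $I\neq0$. Solving order by order, we find for each $h\in t^nR$ some $g\in t^{n+\sigma}R$ with $L^*g=h$. Lagrange's identity reads
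\[
g\,L\mu'=h\mu'+\psi',\qquad \psi=\sum_s\sum_{j<s}(-1)^j(f_sg)^{(j)}\mu^{(s-j)}.
\]
Here $(f_sg)^{(j)}$ has order at least $\ord f_s+n+\sigma-j\geq n+s-j\geq n+1$. We conclude that, for all $\mu\in\mc A$, $n\geq0$ and $h\in t^nR$,
\begin{equation}\label{step}
(h\mu+\psi)'\in h'\mu+t^nR\mc A+t^nR\mc N\qquad\text{for some }\psi\in t^{n+1}R\mc Q.
\end{equation}

Taking $h=1$ gives $\mu_0\in\mu+tR\mc Q$ with $\mu_0'\in R\mc A+R\mc N$. Suppose that $\mu_n'\in\alpha+R\mc N$, where $\alpha\in t^nR\mc A$. Write $\alpha=\sum h_i'\alpha_i$ with $\alpha_i\in\mc A$ and $h_i\in t^{n+1}R$, and apply \eqref{step} to each pair $(h_i,\alpha_i)$. Subtracting the results from $\mu_n$ gives $\mu_{n+1}\in\mu_n+t^{n+1}R\mc Q$ with $\mu_{n+1}'\in t^{n+1}R\mc A+R\mc N$. Take $\tilde\mu=\lim\mu_n$; the module $R\mc N$ is $t$-adically closed by the Smith normal form of $\mc N$.
\end{proof}

\begin{proposition}\label{abstract}
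In a horizontal family, the generic rank $\rho$ of $\gr^pD$ is at most $\nu_p$.
\end{proposition}

\begin{proof}
Clearly $\rho\leq\min\{v_p,w_p\}$. By the definition of $a$ and $b$, there are a $v$-thin interval $[a-1,m]$ with $m<p$ and a $w$-thin interval $[l,b+1]$ with $l>p$.

Apply Lemma \ref{key} to a basis of $(F^{a-1}V)^\perp$, and its transpose to a basis of $F^{b+2}W$. We obtain matrices $\tilde\mu$ and $\tilde w$ over the local ring $\C+tR$ with these properties:
\begin{itemize}
\item the rows of $\tilde\mu$ annihilate $F^pV$ and reduce at $t=0$ to a basis of $(F_0^{a-1}V)^\perp$;
\item the columns of $\tilde w$ lie in $R\,F^{p+1}W$ and reduce to a basis of $F_0^{b+2}W$;
\item $\tilde\mu'=\lambda D$ and $\tilde w'=Dz$, where the rows of $\lambda$ lie in $R\,(F^pW)^\perp$ and the columns of $z$ lie in $R\,F^{p+1}V$.
\end{itemize}
In particular $\tilde\mu z=0$ and $\lambda\tilde w=0$. Therefore
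\[
\mathbf M=\begin{pmatrix}D&\tilde w\\ \tilde\mu&0\end{pmatrix}\qquad\text{satisfies}\qquad
\mathbf M'=\mathbf M\begin{pmatrix}0&z\\0&0\end{pmatrix}+\begin{pmatrix}0&0\\ \lambda&0\end{pmatrix}\mathbf M .
\]
Write this as $\mathbf M'=\mathbf MZ_1+Z_2\mathbf M$. By successive approximation there are matrices $S_1,S_2\equiv1$ modulo $tR$ with $S_1'=-Z_1S_1$ and $S_2'=-S_2Z_2$. Then $S_2\mathbf MS_1$ is constant. So the rank of $\mathbf M$ over the fraction field of $R$ equals its rank at $t=0$.

Put $K=\ker\tilde\mu$ and $J=\im\tilde w$. The rank of $\mathbf M$ is $\rk\tilde\mu+\rk\tilde w+\rk(D:K\to W/J)$, both generically and at $t=0$. By \eqref{rank}, the map $K\to W/J$ thus has generic rank $r[a-1,b+1]$.

Since $K\supset F^pV$ and $J\subset F^{p+1}W$, this map is block triangular, with diagonal blocks
\[
K/F^pV\to W/F^pW,\qquad \gr^pV\to\gr^pW,\qquad F^{p+1}V\to F^{p+1}W/J.
\]
The outer blocks have ranks $r[a-1,p-1]$ and $r[p+1,b+1]$ at $t=0$, and at least these ranks generically. The rank of a block triangular map is at least the sum of the ranks of its diagonal blocks. Hence
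\[
\rho\leq r[a-1,b+1]-r[a-1,p-1]-r[p+1,b+1]=\sum_{a-1\leq i\leq p\leq j\leq b+1}r_{ij}.
\]
Finally, $[a-1,m]$ is thin, while $[a,m]$ is empty or not thin. Subtracting the two inequalities gives $v_{a-1}\leq\sum_{j\leq m}r_{a-1,j}$. So $r_{a-1,j}=0$ for $j\geq p$. Dually, $r_{i,b+1}=0$ for $i\leq p$. The last sum is therefore $c_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
If the theorem fails, some minor of $\gr D(t):\mc H^{p,q}\to\mc H^{p,q+1}$ of size $\nu^{p,q}(X_0)+1$ is a non-zero germ on $(T,0)$. As $T$ is reduced, it does not vanish identically on some holomorphic arc through $0$. This contradicts Propositions \ref{finite} and \ref{abstract}.
\end{proof}

\section{Sharpness of the bound}\label{sharp}

Call a horizontal family \emph{polynomial} if $V,W,D,F_0$ are defined over $\Q$ and $F_t=g(t)F_0$ on each of $V$ and $W$, where $g(0)=1$ and $g,g^{-1}$ have entries in $\Q[t]$. Theorem \ref{B} rests on two propositions.

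\begin{proposition}\label{extremal}
For every datum and every $p$, there is a polynomial horizontal family with this datum in which $\gr^pD$ has generic rank $\nu_p$.
\end{proposition}

\begin{proposition}\label{realize}
Consider a polynomial horizontal family with all levels in $[0,s_0]$. There are a holomorphic family $\{X_t\}$ of compact complex manifolds and integers $m,k$ with the following properties for all small $t$. The terms
\[
E_r^{m+s,k-s}(X_t),\qquad E_r^{m+s,k+1-s}(X_t)\qquad(0\leq s\leq s_0,\ r\geq1),
\]
with the differentials between them, form the spectral sequence of $(V\to W,F_t)$. No other non-zero differential starts or ends at these terms, and $h^{m+s,k-1-s}(X_t)=0$ for $0\leq s\leq s_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}]
Translate the datum so that $p$ and the support lie in $[1,s_0-1]$. Apply the two propositions, and put $(p',q')=(m+p,k-p)$. For small $t\neq0$, we have $h^{p',q'}(X_t)=\dim\ker\gr^pD=v_p-\nu_p$.
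\end{proof}

\subsection{Extremal filtrations}

\begin{proof}[Proof of Proposition \ref{extremal}]
Choose $V,W,D,F_0$ with adapted bases and the given datum. We shall move $F^sV$ only for $a<s\leq p$, and $F^sW$ only for $p<s\leq b$.

Let $\mc Y$ be the set of basis vectors $y$ of $V$ whose level $i(y)$ lies in $[a,p]$. Let $j(y)$ be the level of $Dy$, with $j(y)=\infty$ if $Dy=0$. Call $y$ \emph{short} if $j(y)<p$.

Consider the collection of intervals $[s,s]$ for $a\leq s<p$, and $[i(y),j(y)]$ for short $y$. The number of its members contained in a given $[l,m]\subset[a,p-1]$ is
\[
m-l+1+r[l,m]\leq v_l+\dots+v_m,
\]
because $[l,m]$ is not thin. Any union of members is a disjoint union of such intervals. By Hall's marriage theorem, we can therefore assign distinct elements of $\mc Y$ to the members, each with its level in the corresponding interval.

For short $y$, let $j^*(y)\in[i(y),j(y)]$ be the level of the element assigned to $[i(y),j(y)]$. For the other $y\in\mc Y$, put $j^*(y)=p$. Set
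\[
k_s=\#\{y\in\mc Y\mid i(y)\leq s<j^*(y)\}\qquad(a-1\leq s<p).
\]
The assignment gives
\begin{equation}\label{increase}
k_s-k_{s-1}=v_s-\#\{y\mid j^*(y)=s\}\geq1\qquad(a\leq s<p).
\end{equation}

Choose distinct integers $n(y)\geq0$ such that $n(y)<n(z)$ whenever $i(y)<i(z)$. Put $\mu(t)=\sum_{y\in\mc Y}t^{n(y)}y^*$. For $a\leq s<p$ and $t\neq0$, define $F_t^{s+1}V$ as the subspace of $F_0^aV$ annihilated by
\[
y^*\ \ (j^*(y)\leq s)\qquad\text{and}\qquad\mu(t),\mu'(t),\dots,\mu^{(k_s-1)}(t).
\]
By \eqref{increase} these subspaces are nested and horizontal. Since $j^*\leq j$, they satisfy $D(F_t^{s+1}V)\subset F_0^{s+1}W$.

The listed derivatives span the functionals $\sum_yf(n(y))t^{n(y)}y^*$, where $f$ is a polynomial of degree less than $k_s$. By Lagrange interpolation, modulo the listed $y^*$ they may be replaced by
\[
y^*+\sum_{i(z)>s}c_{yz}\,t^{n(z)-n(y)}z^*\qquad(i(y)\leq s<j^*(y)),
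\]
with $c_{yz}\in\Q$ depending on $s$. So the filtration extends to $t=0$ with value $F_0$. Moreover it equals $g(t)F_0$ for a unitriangular matrix $g$ over $\Q[t]$ with $g(0)=1$.

Let $U$ be the span of the elements of $\mc Y$ that are not short. Then $\gr_t^pV$ is the subspace of $U$ cut out by $\mu,\dots,\mu^{(k_{p-1}-1)}$, and $\dim U=k_{p-1}+v_p$. For any fixed subspace $U_0\subset U$, the coordinates of $\mu|_{U_0}$ are linearly independent polynomials, so their Wronskian is non-zero. For generic $t$, the listed derivatives thus have rank $\min\{k_{p-1},\dim U_0\}$ on $U_0$. Equivalently,
\begin{equation}\label{generic}
\rk\big(\gr^p_tV\to U/U_0\big)=\min\{v_p,\dim U/U_0\}.
\end{equation}

Apply the same construction to the transpose. It gives a horizontal filtration on $W$ with $D(F_0^sV)\subset F_t^sW$ for $s>p$, and an inclusion $(\gr^p_tW)^*\subset U'$ with the property analogous to \eqref{generic}. Here $U'$ is spanned by the $z^*$, where $z$ runs over the basis vectors of $W$ with level in $[p,b]$ that do not lie in $D(F_0^{p+1}V)$.

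The pairing $U\times U'\to\C$ induced by $D$ has rank $c_p$. Using \eqref{generic} once on each side, its restriction to $\gr^p_{t_1}V\times(\gr^p_{t_2}W)^*$ has rank $\min\{v_p,w_p,c_p\}$ for generic $(t_1,t_2)$. The map $D$ is filtered for all $(t_1,t_2)$, because at each level at most one of the two filtrations moves. Take $(t_1,t_2)=(t,\gamma t)$ for a general $\gamma\in\Q$.
\end{proof}

\subsection{Realization by complex manifolds}
We prove Proposition \ref{realize} in five steps. Nilmanifolds are a known source of long Fr\"olicher differentials \cite{BR}; the task here is to prescribe the differentials and to remove everything else. The quotients in Step 5 use devices of Serre \cite{Se} and Cynk--Hulek \cite{CH}, which also underlie constructions of Hodge numbers in \cite{Sc}.

We need two published results.
\begin{itemize}
\item[(CF)] On a compact nilmanifold, invariant forms compute the Dolbeault cohomology of every rational invariant complex structure, and of all invariant complex structures close to it \cite{CF}.
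\item[(S)] Every finite group acts freely, by projective linear maps, on a smooth complete intersection of any prescribed positive dimension \cite[Proposition 15]{Se}.
\end{itemize}
Call a filtered chain map \emph{admissible} if it induces isomorphisms on $H^0(\gr^s)$ and $H^1(\gr^s)$ for all $s\leq s_0$. We place $V$ in degree $0$ and $W$ in degree $1$.

\medskip\noindent\textbf{Step 1. A resolution by polynomials.}
Split $F_0$ over $\Q$ as $V=\bigoplus V_i$ and $W=\bigoplus W_i$. In a new variable $x$, put
\[
A_V=g_V^{-1}g_V',\qquad A_W=g_W^{-1}g_W',\qquad\Delta=g_W^{-1}Dg_V.
\]
The matrices $A_V,A_W$ map $F_0^s$ into $F_0^{s-1}$, the matrix $\Delta$ preserves $F_0$, and
\begin{equation}\label{flat}
\Delta'+A_W\Delta-\Delta A_V=0.
\end{equation}
Choose $n\geq\max\{s_0,1\}$ bounding the degrees of these matrices and of $g_V^{-1},g_W^{-1}$. Let $P_j(s)$ be the space of polynomials in $x$ of degree at most $j$, filtered so that $f$ has level $s+\ord_{x=t}f$. We obtain a commutative square of filtered maps
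\begin{equation}\label{square}
\begin{array}{ccc}
C^{00}=\bigoplus V_i\otimes P_n(i)&\xrightarrow{\ d/dx+A_V\ }&C^{10}=\bigoplus V_i\otimes P_{2n}(i+1)\\[3pt]
\big\downarrow{\scriptstyle\Delta}&&\big\downarrow{\scriptstyle\Delta}\\[3pt]
C^{01}=\bigoplus W_i\otimes P_{2n}(i)&\xrightarrow{\ d/dx+A_W\ }&C^{11}=\bigoplus W_i\otimes P_{3n}(i+1).
\end{array}
\end{equation}

The map $v\mapsto g_V(x)^{-1}v$ sends $V$ into the kernel of the top row. It is filtered: by $(g_V^{-1})'=-A_Vg_V^{-1}$, the $j$-th derivative of $g_V(x)^{-1}v$ at $x=t$ lies in $F_0^{s-j}$ when $v\in F^s_t$.

For $s\leq s_0$, we have $\gr^sC^{00}=\bigoplus_{i\leq s}V_i(x-t)^{s-i}$ and $\gr^sC^{10}=\bigoplus_{i<s}V_i(x-t)^{s-1-i}$. On the summands with $i<s$, the graded top row is triangular with diagonal entries $s-i$, hence bijective. So it is surjective, and its kernel projects isomorphically onto $V_s$. The composite $\gr_t^sV\to V_s$ is induced by $g_V(t)^{-1}$, so this kernel is $\gr^s_tV$. The same holds for $W$. We have thus constructed an admissible map $(V\to W)\to\Tot C$.

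\medskip\noindent\textbf{Step 2. Projective modules.}
Let $Q=Q_0\oplus Q_1\oplus Q_2\oplus Q_3$, where the summands have bases $\{e\}$, $\{x_0,x_1\}$, $\{u\}$, $\{\tilde x_0,\tilde x_1\}$. Give $Q$ the filtration with levels $0,1$ and
\[
F^1_tQ=\langle x_1-tx_0,\ u,\ \tilde x_1-t\tilde x_0\rangle.
\]
Define filtered operators, zero on the basis vectors not listed, by
\[
\xi:e\mapsto x_1,\qquad\eta:e\mapsto x_0,\qquad\delta:x_1\mapsto u,\qquad\upsilon:e\mapsto u,\qquad\kappa:x_i\mapsto\tilde x_i.
\]
Let $\mf r$ be the span of $\xi,\eta,\delta,\upsilon,\kappa,\kappa\xi,\kappa\eta$. We call these seven operators \emph{arrows}; each maps one summand $Q_\alpha$ to a later summand $Q_\beta$. Let $\Lambda$ be the algebra spanned by $\mf r$ and the four projections.

Fix $N>3n+s_0+1$. The algebra $\mc B=\Lambda^{\otimes N}\rtimes S_N$ acts on $Z=Q^{\otimes N}$, preserving the tensor filtration. Let $\varepsilon_{j,s}\in\mc B$ be the symmetrizer times the sum of the tensor products of projections with $j$ factors $Q_1$, $s$ factors $Q_2$, and all other factors $Q_0$. Identifying symmetric tensors with polynomials, we get a filtered isomorphism
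\[
P_j(s)\cong\varepsilon_{j,s}Z,\qquad x^i\mapsto x_1^i\,x_0^{j-i}\,u^s\,e^{N-j-s}/(N-j-s)!.
\]

Regard each element of $\mf r$ as an element of $\mc B$ by summing over the $N$ factors. This preserves commutators. So $[\delta,\xi]=\upsilon$ in $\mc B$, and all other pairs among $\xi,\eta,\delta,\upsilon$ commute. On $P_j(s)$, the element $\xi$ acts as multiplication by $x$, $\eta$ as the inclusion into $P_{j+1}(s)$, $\upsilon$ as the identity map to $P_j(s+1)$, and $\delta$ as $d/dx$ with values in $P_{j-1}(s+1)$.

We now lift \eqref{square} to matrices over $\mc B$. Replace $d/dx$ by $\eta^{n+1}\delta$. Replace each entry of $A_V,A_W,\Delta$ by its homogenization of degree $n$ in $(\xi,\eta)$, multiplied by the power of $\upsilon$ that matches the levels; the exponents are non-negative by Step 1. The lifted square commutes. Indeed, each entry of the difference of the two composites is a power of $\upsilon$ times the homogenization of degree $2n$ of an entry of the left side of \eqref{flat}.

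Since $\varepsilon Z=\Hom_{\mc B}(\mc B\varepsilon,Z)$, the square \eqref{square} is therefore $\Hom_{\mc B}(M_{\bullet\bullet},Z)$ for a commutative square of projective $\mc B$-modules $M_{00},M_{10},M_{01},M_{11}$. These are defined over $\Q$ and independent of $t$. Let $M$ be their direct sum.

\medskip\noindent\textbf{Step 3. Lie algebra cohomology.}
The nilpotent Lie algebra $\mf n=\mf r^{\oplus N}\oplus\C^2$ acts on $M$ and $Z$. Here $\mf r^{\oplus N}$ acts through $\mc B$, and the two basis vectors of $\C^2$ act by the two maps of the square on $M$ and by zero on $Z$.

Let $\mu_4$ be the group of fourth roots of unity. Let $\Theta=\mu_4^4\subset\Lambda^\times$ act on $Q_\alpha$ by its $\alpha$-th character $\tau_\alpha$. The group
\[
G'=(\Theta\wr S_N)\times\mu_4^2
\]
acts compatibly on $\mf n$, $M$ and $Z$. Its first factor lies in $\mc B^\times$. Its second factor acts on $M_{ij}$ by $\zeta_1^i\zeta_2^j$, on $\C^2$ by $(\zeta_1^{-1},\zeta_2^{-1})$, and trivially on $Z$ and $\mf r^{\oplus N}$. The invariant Chevalley--Eilenberg complex
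\[
K=C^\bullet\big(\mf n,\Hom(M,Z)\big)^{G'}
\]
is the total complex of the square of complexes $C^\bullet(\mf r^{\oplus N},\Hom(M_{ij},Z))^{\Theta\wr S_N}$. It contains $\Tot C$.

We claim that $\Tot C\to K$ is admissible. It suffices to show that, for a projective $\mc B$-module $M'$ and a $\mc B$-module $Z'$, the invariant cohomology of $\mf r^{\oplus N}$ with values in $\Hom(M',Z')$ is $\Hom_{\mc B}(M',Z')$ in degree $0$ and zero in degree $1$. Degree $0$ is clear.

An invariant $1$-cocycle defines an extension $Z''$ of $M'$ by $Z'$, with compatible actions of $\mf r^{\oplus N}$ and $\Theta\wr S_N$. Each copy of $\Theta$ acts on $Z''$ only through the four characters $\tau_\alpha$, which defines an action of the projections. An arrow $Q_\alpha\to Q_\beta$ multiplies characters by $\tau_\beta/\tau_\alpha$. So it maps the $\tau_\alpha$-part to the $\tau_\beta$-part and kills the other parts. For two arrows in the same copy of $\mf r$, at least one of the two compositions is then zero, and the bracket determines the other. Thus the arrows compose on $Z''$ as they do in $\Lambda$, and $Z''$ is a $\mc B$-module. The extension splits, which proves the claim.

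\medskip\noindent\textbf{Step 4. The nilmanifold.}
Consider the complex nilpotent Lie algebra $\mf l=\mf n\ltimes(M\oplus(Q^*)^{\oplus N})$, in which the second factor is an abelian ideal. Its dual is
\[
\mf l^*=\mf n^*\oplus M^*\oplus Q^{(1)}\oplus\dots\oplus Q^{(N)},
\]
where the $Q^{(i)}$ are copies of $Q$. Regard $\mf l$ as a real Lie algebra, with complexified dual $\mf l^*\oplus\overline{\mf l^*}$. Put $Q'=\langle e,x_0,\tilde x_0\rangle$, a complement of $F^1_tQ$ for all $t$. Define $J_t$ by taking as $(1,0)$-forms
\[
\bigoplus_iF^1_tQ^{(i)}\ \oplus\ \overline{\mf n^*}\ \oplus\ \overline{M^*}\ \oplus\ \bigoplus_i\overline{Q'^{(i)}}.
\]
The differential maps $F_t^1Q^{(i)}$ into $\mf n^*\wedge F^1_tQ^{(i)}$, and maps $\overline{\mf l^*}$ into $\overline{\mf n^*}\wedge\overline{\mf l^*}$. Hence $J_t$ is integrable. It depends holomorphically on $t$, and $J_0$ is rational for the $\Q$-structure $\mf l_{\Q(\sqrt{-1})}$.

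Enlarge $G'$ by $N+1$ copies of $\mu_4$, acting by scalars on $M^*,Q^{(1)},\dots,Q^{(N)}$. This gives a finite group $G$ of rational automorphisms of $\mf l$ preserving every $J_t$. Choose a lattice by Malcev's theorem and intersect its $G$-translates. We obtain a holomorphic family of compact nilmanifolds $Y_t$ with an action of $G$. By (CF), we may compute with invariant forms for small $t$.

Let $\chi:G\to\mu_4$ be the product of the $N+1$ scalars and the sign character of $S_N$. Put $k=N+1$. We compute the $\chi$-isotypic part $A(Y_t)_\chi$ in degrees at most $k+1$.

The differential preserves the number of factors taken from each of $M^*,Q^{(i)}$ and their conjugates. In the $\chi$-part, for each of these $k$ spaces, the number of factors minus the number of conjugate factors is $1$ modulo $4$. Apart from a direct summand in degrees at least $k+2$, the invariant forms in the $\chi$-part therefore make up the filtered complex
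\[
\Big(C^\bullet\big(\mf n,\Hom(M,Z)\big)\otimes\textstyle\bigwedge^\bullet\overline{\mf n^*}\Big)^{G'}[-k],
\]
where $\overline{\mf n^*}$ has level $1$. The summand with no factor from $\overline{\mf n^*}$ is $K[-k]$. The complementary summand starts in degree $k+1$, and its $E_1$-term in that degree is
\begin{equation}\label{extra}
\big(\Hom_{\mf n}(M,\gr Z)\otimes\overline{\mf n^*}\big)^{G'}.
\end{equation}

We show that \eqref{extra} vanishes. Expand an element in the basis of $\overline{\mf n^*}$ given by the arrows and the basis of $\C^2$. The coefficient of a basis vector of $\C^2$ must have character $\zeta_1$ or $\zeta_2$, and neither occurs in $\Hom(M,\gr Z)$.

The coefficient $f$ of an arrow $Q_\alpha\to Q_\beta$ in the $i$-th copy of $\mf r$ must have character $\tau_\alpha/\tau_\beta$ under the $i$-th copy of $\Theta$. So the image of $f$ lies in the part of $\gr Z$ whose $i$-th factor is $\gr Q_\alpha$. Here $\alpha$ is $0$ or $1$. The operator $\eta$, respectively $\kappa$, in the $i$-th factor maps this part injectively into a different part. Since the image of $f$ is an $\mf n$-submodule, $f=0$.

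Combining Steps 1--4, we have an admissible map $(V\to W)\to A(Y_t)_\chi[k]$, and the target has no $E_1$-terms in negative degrees. Every $E_1$-class of the target in degrees $0,1$ and columns $s\leq s_0$ comes from $V\to W$. By naturality and induction on $r$, the map is an isomorphism on these terms of $E_r$ for all $r$, and all differentials from them to other terms vanish.

\medskip\noindent\textbf{Step 5. Isolating the character.}
Let $E=\C/\mathbb Z[\sqrt{-1}]$, and let $\zeta\in\mu_4$ act on $E$ so as to multiply $dz$ by $\zeta$. Fix $m>\dim Y_0+k+1$ and put
\[
\widetilde G=\{(g,\zeta_1,\dots,\zeta_m)\in G\times\mu_4^m\mid\chi(g)\zeta_1\cdots\zeta_m=1\}.
\]
By (S), choose a smooth complete intersection $S$ of dimension greater than $m+k+2$ with a free action of $\widetilde G$. Define
\[
X_t=(Y_t\times E^m\times S)/\widetilde G.
\]
This is a holomorphic family of compact complex manifolds.

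Let $\mc H(E^m\times S)$ be the space of harmonic forms for an invariant K\"ahler metric; these forms are $d$-closed. By the K\"unneth formula, the Fr\"olicher spectral sequence of $X_t$ is that of $(A(Y_t)\otimes\mc H(E^m\times S))^{\widetilde G}$. By the Lefschetz theorem, the cohomology of $S$ below its middle degree is spanned by the powers of the invariant hyperplane class $\omega$. Moreover, a character of $G\times\mu_4^m$ is trivial on $\widetilde G$ only if it is a power of $\chi\zeta_1\cdots\zeta_m$.

Hence, apart from a summand in degrees greater than $m+k+2$, this complex is the direct sum of the following three complexes and their multiples by powers of $\omega$:
\[
A(Y_t)^G\otimes\bigotimes_{i=1}^m\langle1,dz_i\wedge d\bar z_i\rangle,\qquad
A(Y_t)_{\bar\chi}\otimes d\bar z_1\cdots d\bar z_m,\qquad
A(Y_t)_\chi\otimes dz_1\cdots dz_m.
\]
The first two and their multiples live in bidegrees $(p,q)$ with $p-q\leq\dim Y_0$. All bidegrees in Proposition \ref{realize} have $p-q\geq m-k-1>\dim Y_0$. The multiples of the third complex by positive powers of $\omega$ have $E_1$-terms only in degrees at least $m+k+2$. So only the third complex contributes. It is $A(Y_t)_\chi$ shifted by $(m,0)$, and Step 4 completes the proof of Proposition \ref{realize}. \qed

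\end{document}
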